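\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{hyp}{itemize}{1}
\setlist[hyp]{label={},leftmargin=15mm,labelsep=3mm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Smax}{M^S}
\newcommand{\SLmax}{\widetilde M^S}
\newcommand{\Xmax}{M^X}
\newcommand{\Sabs}{M^{|S|}}
\newcommand{\SLabs}{\widetilde M^{|S|}}
\newcommand{\Xabs}{M^{|X|}}
\newcommand{\DSX}{\Delta^{SX}}
\newcommand{\Dc}{D_{\mathrm{crit}}}

\title{A short proof of the big jump principle\\ for tree-indexed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
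\maketitle

\begin{abstract}
Maillard showed that the maximum of a heavy-tailed random walk on a sufficiently short tree is asymptotic to its largest step. We give a short proof of both forms of this result, for growing trees and for a single random tree. It uses Markov's inequality, a union bound and two basic properties of regular variation. It also locates the whole range of the walk and, for a single random tree, needs only the separate laws of the height and of the size. One clause of the original statement, about the error term, is false in general. We correct it and determine exactly when it holds as written.
\end{abstract}

\section{Introduction}

Take $n$ independent symmetric steps whose tail decays like $x^{-\alpha}$. The largest has size about $n^{1/\alpha}$. How much this one step matters to a walk depends on how the steps are arranged. If they are placed along a line, it is comparable to the maximum of the walk when $\alpha<2$. If they are placed on the edges of a size-conditioned critical Galton--Watson tree with finite variance, the threshold moves to $\alpha=4$, see Kesten~\cite{Kesten} and Janson and Marckert~\cite{JM}.

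Maillard~\cite{Maillard} found that very little needs to be known about the tree. Suppose that it has $V$ edges and height at most about $V^{1/D}$, where $D>1$. Suppose also that $\alpha<2D$ for centered steps, and $\alpha<D$ otherwise. Then the maximum $\Smax$ of the walk agrees with the largest step $\Xmax$, in two senses:
\begin{enumerate}
\item along a sequence of growing trees, $\Smax/\Xmax\to1$ in probability (Theorem~\ref{th:1});
\item for one random tree, $\P(\Smax>x)\sim\P(\Xmax>x)$ as $x\to\infty$ (Theorem~\ref{th:2}).
\end{enumerate}
The proof in \cite{Maillard} draws on a large deviation bound of Denisov, Dieker and Shneer~\cite{DDS}, on the theory of domains of attraction and on Karamata's Tauberian theorem. We show that all three can be dispensed with, along with most of the computations.

Other work on the question concerns branching processes. Durrett~\cite{Durrett} treated supercritical trees. For conditioned critical trees, Janson and Marckert~\cite{JM} and Marzouk~\cite{Marzouk} proved functional limit theorems in which the large steps appear as vertical peaks. Tail asymptotics for critical branching L\'evy processes were obtained from nonlinear equations by Lalley and Shao~\cite{LS}, Profeta~\cite{Profeta}, and Hou, Jiang, Ren and Song~\cite{HJRS}. Recently, Aurillard~\cite{Aurillard} applied Maillard's result to recurrence. In the opposite regime of light steps, Aurillard and Mourichoux~\cite{AM} expressed the tail of the maximum through that of the height.

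In summary, this article contains:
\begin{itemize}
\item an elementary proof of both theorems, from one estimate which is linear in $V$;
\item by the same proof, a stronger conclusion and, in the second theorem, a weaker hypothesis;
\item a correction to the last assertion of \cite[Theorem~2]{Maillard}.\footnote{All references to statements of \cite{Maillard}, including this correction, are to the arXiv version of May 2015.}
\end{itemize}

\section{Definitions and statements of results}

We keep the notation of \cite{Maillard}. Consider a finite, possibly random tree $T$ with root $\rho$, vertex set $\mathcal V$, leaf set $\mathcal L$ and height $H$. Put $\mathcal V^*=\mathcal V\setminus\{\rho\}$ and $V=|\mathcal V^*|$, so that $H\le V$. We write $u\le v$ if $u$ is $v$ or an ancestor of $v$. A \emph{branch} is a path from the root to a leaf. Given $T$, the \emph{steps} $(X_v)_{v\in\mathcal V^*}$ are independent copies of a real random variable $X$, and the walk is $S_v=\sum_{\rho\ne u\le v}X_u$. With $\max\emptyset=0$, let
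\begin{align*}
\Smax&=\max_{v\in\mathcal V}S_v,&\SLmax&=\max_{v\in\mathcal L}S_v,&\Xmax&=\max_{v\in\mathcal V^*}X_v,\\
\Sabs&=\max_{v\in\mathcal V}|S_v|,&\SLabs&=\max_{v\in\mathcal L}|S_v|,&\Xabs&=\max_{v\in\mathcal V^*}|X_v|.
\end{align*}
To handle these maxima together, we compare the sets
\[
\mathcal X=\{0\}\cup\{X_v:v\in\mathcal V^*\},\qquad
\mathcal S=\{S_v:v\in\mathcal V\},\qquad
\widetilde{\mathcal S}=\{0\}\cup\{S_v:v\in\mathcal L\}\subset\mathcal S.
\]
Let $\Delta$ be the least $y\ge0$ such that each point of $\mathcal S$ is within $y$ of $\mathcal X$ and each point of $\mathcal X$ is within $y$ of $\widetilde{\mathcal S}$. This is the larger of the Hausdorff distances from $\mathcal X$ to $\mathcal S$ and to $\widetilde{\mathcal S}$. Writing $t^\pm=\max(\pm t,0)$, we have
\begin{equation}\label{eq:sandwich}
\begin{gathered}
(\Xmax)^+-\Delta\le(\SLmax)^+\le\Smax\le(\Xmax)^++\Delta,\\
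\Xabs-\Delta\le\SLabs\le\Sabs\le\Xabs+\Delta.
\end{gathered}
\end{equation}

The steps are always subject to the following hypothesis.
\begin{hyp}
\item[(XR)] Both $\P(X>x)$ and $\P(|X|>x)$ vary regularly at $\infty$ with the same index $-\alpha<0$.
\end{hyp}
Set $\Dc=\max(1,\alpha/2)$ if $X$ is integrable with mean zero, and $\Dc=\max(1,\alpha)$ otherwise. Thus $\alpha/\Dc$ is $\min(\alpha,2)$ in the first case and $\min(\alpha,1)$ in the second.

The first result concerns a sequence of random trees $T_n$. Quantities attached to $T_n$ carry the index $n$.
\begin{hyp}
\item[(Tn1)] The sizes $V_n$ tend to infinity in probability.
\item[(Tn2)] For some $D>1$ and all $\ep>0$, we have $\P(H_n>V_n^{1/D+\ep})\to0$.
\end{hyp}

\begin{theorem}\label{th:1}
Suppose that (XR), (Tn1) and (Tn2) hold with $D>\Dc$. Then, in probability, $\Delta_n/\Xmax_n\to0$ and each of the ratios
\[
\Smax_n/\Xmax_n,\qquad\SLmax_n/\Xmax_n,\qquad\Sabs_n/\Xabs_n,\qquad\SLabs_n/\Xabs_n
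\]
tends to $1$. Suppose moreover that $V_n/n\to1$ in probability, $n\P(X>a_n)\to1$ and $n\P(|X|>\tilde a_n)\to1$. Then each of $\Smax_n/a_n$, $\SLmax_n/a_n$, $\Sabs_n/\tilde a_n$ and $\SLabs_n/\tilde a_n$ has the limiting distribution function $\exp(-x^{-\alpha})$, $x>0$.
\end{theorem}

The second result concerns one random tree. Let $G(s)=1-\E[(1-s)^V]$ for $s\in[0,1]$. The hypotheses of \cite{Maillard} are:
\begin{hyp}
\item[(T1)] The function $G$ varies regularly at $0$ with index $\beta\in(0,1]$.
\item[(T2)] For some $D>1$, some $\bar\gamma>\max(1,\alpha)$ and all $\ep>0$,
\[
\P(H>V^{1/D+\ep},\,V\ge n)=o(n^{-\beta\bar\gamma})\quad\text{as }n\to\infty.
\]
\end{hyp}
We will see that, when $D>\Dc$, they imply a condition on the height alone:
\begin{hyp}
\item[(TH)] For some $\gamma>\Dc$, we have $\P(H>h)=O(h^{-\beta\gamma})$ as $h\to\infty$.
\end{hyp}

\begin{theorem}\label{th:2}
Suppose that (XR) and (T1) hold, as well as either (T2) with $D>\Dc$, or (TH). Then, as $x\to\infty$,
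\begin{gather*}
\P(\Smax>x)\sim\P(\SLmax>x)\sim\P(\Xmax>x)=G(\P(X>x)),\\
\P(\Sabs>x)\sim\P(\SLabs>x)\sim\P(\Xabs>x)=G(\P(|X|>x)).
\end{gather*}
Moreover, $\P(\Delta>x)$ is $o(\P(\Xmax>x))$, and hence also $o(\P(\Xabs>x))$.
\end{theorem}

Both theorems come from one estimate for deterministic trees.

\begin{proposition}\label{prop:main}
Suppose that (XR) holds, and let $0<p<\alpha/\Dc$. There are $\kappa>\alpha$ and $y_0>1$ such that, for all $y\ge y_0$ and all deterministic trees with $H\le y^p$,
\[
\P(\Delta>y)\le Vy^{-\kappa}.
\]
\end{proposition}

In \cite{Maillard}, the last assertion of Theorem~\ref{th:2} is stated with $\Delta$ replaced by
\[
\DSX=\max\bigl\{|\Smax-\Xmax|,\,|\SLmax-\Xmax|,\,|\Sabs-\Xabs|,\,|\SLabs-\Xabs|\bigr\}.
\]
In that form it can fail. Let $T$ be a single edge and let $X$ be symmetric and satisfy (XR). Then (T1) holds with $\beta=1$ and (T2) holds for every $D$. However, $\DSX$ is the negative part of the only step, so $\P(\DSX>x)=\P(\Xmax>x)$ for all $x>0$.

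By \eqref{eq:sandwich} and Theorem~\ref{th:2}, the assertion is always true once $\Xmax$ and $\SLmax$ are replaced by their positive parts. The next proposition proves the unmodified assertion in every case in which it is true. The \emph{stem} of $T$ is the set of non-root vertices that lie on all branches, and $L$ is its cardinality.

\begin{proposition}\label{prop:stem}
Under the hypotheses of Theorem~\ref{th:2}, let $\Phi(x)$ be either $\P(\Xmax>x)$ or $\P(\Xabs>x)$.
\begin{enumerate}
\item If $\beta<1$, then $\P(\DSX>x)=o(\Phi(x))$.
\item If $\beta=1$, then $\P(\DSX>x)=o(\Phi(x))$ if and only if $\E[L]\,\P(X<-x)=o(\Phi(x))$.
\end{enumerate}
\end{proposition}

The critical Galton--Watson trees considered in \cite{Maillard} have $\beta<1$, so the conclusions drawn there for these trees stand.

\paragraph{Overview of the article.}
Section~\ref{sec:discussion} explains the argument and compares it with the original one. We prove Proposition~\ref{prop:main} in Section~\ref{sec:main} and the two theorems in Section~\ref{sec:theorems}. Section~\ref{sec:stem}, on which the theorems do not depend, proves Proposition~\ref{prop:stem}. The only outside results used in the proofs are stated in Appendix~\ref{sec:rv}.

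\section{Heuristics and discussion}\label{sec:discussion}

Each vertex carries a step above $y$ with probability $y^{-\alpha+o(1)}$. We show that it spoils the approximation of the walk by its steps, at precision $y$, with probability at most $y^{-\kappa}$, where $\kappa>\alpha$. Unless the tree is too high, the error is thus no worse than a maximum of $V$ steps with a lighter tail, whatever the law of $V$.

A vertex can spoil the approximation in two ways: it carries a second large step on its branch, or the small steps leading to it have a large sum. This division is classical \cite{Durrett,JM} and we take it from \cite{Maillard}. The savings are in the following two places.

\emph{Averaging over the tree.} In \cite{Maillard}, a bound proportional to $HV$ is integrated over an event that couples $H$ and $V$ and treats small and large trees separately. This calls for truncated moments of $V$, and so for a Tauberian theorem. We cut off the height at the deterministic level $y^p$. What remains is $\min(1,Vy^{-\kappa})$, whose mean is at most $2G(y^{-\kappa})$. Since $\P(\Xmax>y)$ is a value of the same function $G$, the comparison is immediate.

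\emph{Summing the small steps.} We use the standard exponential moment method, as in Fuk and Nagaev~\cite{FN}, through the single pointwise inequality \eqref{eq:pointwise}. Its left side involves the truncated step and its right side the original one, so the truncated step never has to be recentered. This replaces the natural scale sequences of \cite{Maillard}, their identification by limit theorems, the bound from \cite{DDS} and its transfer to truncated sums. Those tools cover more general step distributions, but the two theorems do not need that generality.

Condition (TH) also shortens the application to a critical Galton--Watson tree with offspring law attracted to a stable law of index $\alpha_T\in(1,2]$. Here $\beta=1/\alpha_T$ \cite[Proposition~4]{Maillard}, and $\P(H>h)$ varies regularly with index $-1/(\alpha_T-1)$ by Slack's theorem~\cite{Slack}. So (TH) holds as soon as $\alpha_T/(\alpha_T-1)>\Dc$, and the spine decomposition used in \cite{Maillard} to check (T2) can be skipped.

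\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

Fix $r\in(p,\alpha/\Dc)$ and $\kappa\in(\alpha,2\alpha-p)$. Then $r<2$ and $m=\E[|X|^r]<\infty$, and $\E[X]=0$ if $r>1$. Put $z=y/(\log y)^2$, and let $y$ be so large that $z\le y$ and $y^p\le z^r$. Call a step \emph{large} if its absolute value exceeds $z$, and \emph{small} otherwise. Let
\[
R_v=\sum_{\rho\ne u\le v}X_u\Ind_{(|X_u|\le z)}.
\]

For every real $t$,
\begin{equation}\label{eq:pointwise}
\exp\bigl(t\Ind_{(|t|\le1)}\bigr)\le1+t\Ind_{(r>1)}+2|t|^r.
\end{equation}
For $|t|\le1$ this follows from $e^t\le1+t+t^2$, and for $|t|>1$ the right side is at least $1$. Take $t=\pm X/z$. The linear term has mean zero, so the right side has mean $1+2mz^{-r}$. As $R_v$ has at most $H\le z^r$ independent terms, $\E[e^{\pm R_v/z}]\le e^{2m}$. Markov's inequality gives $\P(|R_v|>y)\le2e^{2m-y/z}$.

Call $v\in\mathcal V^*$ \emph{bad} if $X_v$ and the step of some strict ancestor of $v$ are both large, or if $|R_v|>y$. The probability of this is at most
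\begin{equation}\label{eq:bad}
H\,\P(|X|>z)^2+2e^{2m-y/z}\le y^{p-2\alpha+o(1)}+2e^{2m}y^{-\log y}\le y^{-\kappa}
\end{equation}
for $y\ge y_0$, where $y_0$ does not depend on the tree. So a bad vertex exists with probability at most $Vy^{-\kappa}$.

Suppose that there is none. The path from $\rho$ to any $v$ then carries at most one large step, and $S_v-R_v$ equals this step, or $0$ in its absence. Hence $S_v$ is within $y$ of $\mathcal X$. Conversely, a large step $X_u$ is within $y$ of $S_v$ for every leaf $v\ge u$, and the other points of $\mathcal X$ are within $z\le y$ of $0\in\widetilde{\mathcal S}$. Thus $\Delta\le y$.\qed

\section{Random trees: proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Choose $p\in(\alpha/D,\alpha/\Dc)$, take $\kappa$ and $y_0$ from Proposition~\ref{prop:main}, and fix $b$ with $\alpha<b<\min(\kappa,pD)$. Apply the proposition conditionally on $T_n$, at the level $y_n=V_n^{1/b}$. Since $p/b>1/D$ and $\kappa>b$, (Tn1) and (Tn2) give
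\[
\P(\Delta_n>y_n)\le\P(y_n<y_0)+\P(H_n>V_n^{p/b})+\E\bigl[\min(1,V_n^{1-\kappa/b})\bigr]\to0.
\]
On the other hand, since $b>\alpha$, we have for each $K>0$,
\[
\P(\Xmax_n\le Ky_n\mid T_n)\le\exp\bigl(-V_n\P(X>Ky_n\mid T_n)\bigr)=\exp\bigl(-V_n^{1-\alpha/b+o(1)}\bigr)\to0
\]
in probability, where $X$ is independent of $T_n$. Hence $\P(\Xmax_n>0)\to1$ and $\Delta_n/\Xmax_n\to0$ in probability. As $\Xabs_n\ge\Xmax_n$, the four ratios tend to $1$ by \eqref{eq:sandwich}.

Under the additional assumptions, $V_n\P(X>a_nx)\to x^{-\alpha}$ in probability for each $x>0$. Therefore
\[
\P(\Xmax_n\le a_nx)=\E\bigl[(1-\P(X>a_nx))^{V_n}\bigr]\to\exp(-x^{-\alpha}),
\]
and likewise for $\Xabs_n/\tilde a_n$. The convergence of the ratios carries these limits over to the walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For $s\in[0,1]$ we have $1-(1-s)^V\ge1-e^{-sV}\ge\frac12\min(1,sV)$. So
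\begin{equation}\label{eq:G}
\E[\min(1,sV)]\le2G(s)=s^{\beta+o(1)}\quad\text{as }s\to0.
\end{equation}

We first derive (TH) from (T2) with $D>\Dc$. As $\bar\gamma>\Dc$, we can choose $\gamma$ and $d$ with $\Dc<\gamma<d<\min(D,\bar\gamma)$. Using $H\le V$ and \eqref{eq:G},
\[
\P(H>h)\le\P(V\ge h^d)+\P(H>V^{1/d},\,V\ge h)\le2G(h^{-d})+o(h^{-\beta\bar\gamma})=O(h^{-\beta\gamma}).
\]

Now assume (TH). Choose $p\in(\alpha/\gamma,\alpha/\Dc)$ and apply Proposition~\ref{prop:main} conditionally on $T$. By \eqref{eq:G}, for large $x$,
\begin{equation}\label{eq:average}
\P(\Delta>x)\le\P(H>x^p)+\E[\min(1,Vx^{-\kappa})]\le x^{-\beta\min(\gamma p,\kappa)+o(1)}.
\end{equation}
By independence, $F(x):=\P(\Xmax>x)$ equals $G(\P(X>x))$ for $x>0$, so it varies regularly with index $-\beta\alpha$. Since $\min(\gamma p,\kappa)>\alpha$, we get $\P(\Delta>x)=o(F(x))$.

Finally, for $\ep\in(0,1)$ and $x>0$, \eqref{eq:sandwich} gives
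\[
F((1+\ep)x)-\P(\Delta>\ep x)\le\P(\SLmax>x)\le\P(\Smax>x)\le F((1-\ep)x)+\P(\Delta>\ep x).
\]
After division by $F(x)$, the outer terms tend to $(1\pm\ep)^{-\beta\alpha}$. Letting $\ep\to0$ proves the first line of the theorem. The second follows in the same way from $\P(\Xabs>x)=G(\P(|X|>x))$, which has the same index as $F$ and is at least $F(x)$.
\end{proof}

\section{Negative steps on the stem: proof of Proposition~\ref{prop:stem}}\label{sec:stem}

Call a random variable $Y\ge0$ \emph{negligible} if $\P(Y>x)=o(\Phi(x))$. As $\Phi$ varies regularly, sums and constant multiples of negligible variables are negligible. By Theorem~\ref{th:2}, $\Delta$ is negligible. Let $N=(\SLmax)^-$, and let $W$ be the maximum of $X_u^-$ over the stem.

If $\Xmax<0$, all steps are negative and $\SLmax\le\Xmax$. So $(\Xmax)^-\le N$ always holds, and \eqref{eq:sandwich} gives $\DSX\le\Delta+N$. Also, $N\le\Smax-\SLmax\le2\DSX$. Hence $\DSX$ is negligible if and only if $N$ is.

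We next show that $|N-W|$ is negligible. Take $p$ as in \eqref{eq:average} and return to the deterministic tree of Section~\ref{sec:main}. The last vertex common to all branches is a leaf or has at least two children. We can therefore fix two branches, equal if $T$ is a path, that share only the root and the stem. The probability that both carry a large step off the stem is at most $H^2\P(|X|>z)^2\le Vy^{-\kappa}$, by \eqref{eq:bad} and $H\le V$. Suppose that this does not happen and that no vertex is bad.
\begin{itemize}
\item If the stem carries a large step $X_u$, then $|S_v-X_u|\le y$ for all leaves $v$, and the other steps on the stem are small. So $|N-X_u^-|\le y$ and $|W-X_u^-|\le z$.
\item Otherwise $W\le z$. One of the two branches has only small steps, so $N\le y$.
\end{itemize}
Thus $\P(|N-W|>2y)\le2Vy^{-\kappa}$. Averaging over the tree as in \eqref{eq:average} shows that $|N-W|$ is negligible. Consequently, $\DSX$ is negligible if and only if $W$ is.

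With $s=\P(X<-x)$, we have $\P(W>x)=\E[1-(1-s)^L]$. Recall that $L\le H$ and that (TH) holds with some $\gamma>1$. If $\beta<1$, choose $b$ with $\beta<b<\min(1,\beta\gamma)$. Then $\E[H^b]<\infty$ and
\[
\P(W>x)\le\E[\min(1,sH)]\le s^b\,\E[H^b]\le x^{-\alpha b+o(1)}=o(\Phi(x)).
\]
If $\beta=1$, then $\E[L]\le\E[H]<\infty$, and dominated convergence gives $\P(W>x)=(1+o(1))\E[L]\,s$. This proves both parts.\qed

\appendix
\section{Regularly varying functions}\label{sec:rv}

A positive measurable function $f$ \emph{varies regularly} at $\infty$ (at $0$) with index $\lambda$ if $f(cx)/f(x)\to c^\lambda$ for each $c>0$, as $x\to\infty$ (as $x\to0$). We have used the following two properties.

\begin{fact}[{\cite[Propositions~1.3.6 and~1.5.7]{BGT}}]
\leavevmode
\begin{enumerate}
\item If $f$ varies regularly with index $\lambda$, then $f(x)=x^{\lambda+o(1)}$ in the corresponding limit.
\item If $f$ varies regularly at $\infty$ with index $-\alpha<0$, and $g$ at $0$ with index $\beta$, then $g\circ f$ varies regularly at $\infty$ with index $-\alpha\beta$.
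\end{enumerate}
\end{fact}

By the first property, (XR) implies that $\E[|X|^r]<\infty$ for $0<r<\alpha$.

\end{document}
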